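\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerintro}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerintro{#1}\innerintro}{\endinnerintro}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\GW}{\mathbf{G}_{\mathbf W}}
\newcommand{\XW}{\mathbf{X}_{\mathbf W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}

\title{Jordan blocks in the local homology of Artin groups}
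\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local homology of an Artin group of finite or affine type, with coefficients in $R=\Q[q^{\pm1}]$, is known to have squarefree torsion.
We determine which higher torsion is possible for an arbitrary Artin group.
A summand $R/(\ph_d^k)$ with $k\geq2$ can occur in degree $m$ if and only if $2k\leq m+1$ (for $d\geq3$) or $2k\leq m+2$ (for $d=2$), and such summands can be prescribed at will.
In particular there are Artin groups which are not formal.
Among the compact hyperbolic simplex groups, exactly four have higher torsion.
For finite and affine types we prove that the torsion stays squarefree for every rank one local system over $\C[z^{\pm1}]$. We give closed formulas in the case $\tilde C_n$, with three parameters, and in the case $\tilde D_n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

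The homology of Artin groups with Laurent polynomial coefficients has been computed for braid groups \cite{Fre,DPS}, for the other groups of finite type \cite{DPSS}, and for several groups of affine type \cite{CMS08,CMS10,SV,PS18}.
Let $\W$ be a finitely generated Coxeter group, $\GW$ its Artin group, and $\XW$ the quotient Salvetti complex. Let the standard generators act on $R=\Q[q^{\pm1}]$ by $-q$.
Then $H_*(\XW;R)$ is the rational homology of an infinite cyclic covering of $\XW$.
Its torsion is a direct sum of modules $R/(\ph_d^k)$, where $\ph_d$ is the $d$-th cyclotomic polynomial and $d\geq2$. The exponents $k$ are the sizes of the Jordan blocks of the deck transformation.
The torsion is called \emph{squarefree} if they are all equal to $1$.

Paolini and Salvetti proved that the torsion is squarefree if $\GW$ admits \emph{precise matchings}, and used such matchings to compute the homology in type $\tilde C_n$ \cite[Theorem 5.2 and Section 5.4]{PS18}.
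Paolini then constructed precise matchings for all finite and affine types \cite[Theorem 3.1]{Pao}.
He also exhibited a group without them \cite[Remark 3.3]{Pao}, but the torsion of that group is still squarefree.
To our knowledge it was not known whether the hypothesis on matchings can simply be dropped.
For other infinite cyclic coverings, of right-angled and of even Artin groups of FC type, blocks in degree $m$ have size at most $m+1$, and large blocks do occur \cite{ACLM,BCM}. In those cases the eigenvalue $1$, which corresponds to $\ph_2$, is semisimple.

We show that the hypothesis cannot be dropped, and we find the exact statement that holds without it. Set
\[
\kappa(d,m)=\begin{cases}\lfloor m/2\rfloor+1&\text{if }d=2,\\ \lfloor (m+1)/2\rfloor&\text{if }d\geq3.\end{cases}
\]

\begin{introthm}{\ref{thm:main}}
For every Artin group, the $\ph_d$-primary component of $H_m(\XW;R)$ is annihilated by $\ph_d^{\kappa(d,m)}$.
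Conversely, take any finite list of triples $(m,d,k)$ with $d\geq 2$ and $2\leq k\leq\kappa(d,m)$, repetitions allowed.
There is an Artin group of FC type whose homology has one summand $R/(\ph_d^k)$ in degree $m$ for each triple, and no other summand of exponent at least $2$.
\end{introthm}

\noindent The bound is the easy half. The converse shows that it is optimal for all $d$ and $m$, and that the higher torsion obeys no further relation.
Artin groups are $1$-formal \cite{KM}, but the case $d=2$ shows that they need not be formal (Corollary \ref{cor:formal}).

Higher torsion already appears in the class of groups closest to the affine ones.
We write $[m_1,m_2,\dots]$ for a linear Coxeter graph with the given labels, and $(m_1,m_2,\dots)$ for a cyclic one. The graph $[5,3,3^{1,1}]$ is obtained from $[5,3]$ by attaching two leaves, with label $3$, to the last vertex.

\begin{introthm}{\ref{thm:simplex}}
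Suppose that all proper standard parabolic subgroups of $\W$ are finite. Then the torsion of $H_*(\XW;R)$ is squarefree, unless the Coxeter graph is $(5,3,3,3)$, $(5,3,5,3)$, $[5,3,3^{1,1}]$ or $[5,3,3,5]$. In these four cases it is not.
\end{introthm}

For finite and affine types we strengthen the known results in a different direction. We allow non-conjugate generators to act differently, a situation proposed for study at the end of \cite{PS18}.

\begin{introthm}{\ref{thm:characters}}
Let $\GW$ be of finite or affine type, acting on $\C[z^{\pm1}]$ through an arbitrary homomorphism to the group of units. Then $H_*(\GW;\C[z^{\pm1}])$ has squarefree torsion.
\end{introthm}

\noindent In particular, for every epimorphism $\chi\colon\GW\to\Z$, the monodromy is diagonalizable on the torsion submodule of $H_*(\ker\chi;\C)$.
The proof extends the formula of \cite{PS18} for $\tilde C_n$ to three parameters (Theorem \ref{thm:tC}). It also gives the homology in type $\tilde D_n$ (Theorem \ref{thm:tD}), which was left uncomputed in \cite{Pao}.

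The space $\XW$ is a $K(\GW,1)$ for finite, FC and affine types \cite{Del,CD,PS21}, and we write $H_*(\GW;-)$ only in these cases. A proof of asphericity for all Artin groups has been announced in \cite{Ope}; we do not use it.

Section \ref{sec:prelim} relates Jordan blocks to the weight filtration of the complex of spherical subsets.
Section \ref{sec:general} contains the bound and the constructions that attain it.
Simplex groups are treated in Section \ref{sec:simplex}, and finite and affine types with several parameters in Section \ref{sec:parameters}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The algebraic complex}
Let $(\W,S)$ be a Coxeter system with $S$ finite. Denote by $K$ the simplicial complex of the subsets $\sigma\subseteq S$, the empty one included, which generate a finite subgroup $\W_\sigma$.
Let $C^0(K)$ be its augmented chain complex, with $\sigma$ placed in \emph{degree} $|\sigma|$.
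By \cite{Sal,DS}, the homology $H_*(\XW;R)$ is computed by the free complex with one generator $e_\sigma$ of degree $|\sigma|$ for each $\sigma\in K$, and
\begin{equation}\label{eq:boundary}
\partial e_\sigma=\sum_{\tau\subset\sigma,\ |\tau|=|\sigma|-1}[\sigma:\tau]\,\frac{\W_\sigma(q)}{\W_\tau(q)}\,e_\tau .
\end{equation}
Here $[\sigma:\tau]$ is the incidence number and $\W_\sigma(q)$ is the Poincar\'e polynomial.
This polynomial is the product of the $[d_i]_q=1+q+\dots+q^{d_i-1}$, where the $d_i$ are the degrees of $\W_\sigma$ \cite[Chapter 3]{Hum}.
The map $e_\sigma\mapsto\W_\sigma(q)\,\sigma$ embeds the complex into $C^0(K;R)$, whose homology is free. It becomes an isomorphism once the $\ph_d$ with $d\geq2$ are inverted, so all the torsion is supported on these polynomials.

Fix $\ph=\ph_d$, and let $\cO$ be the localization of $R$ at $(\ph)$.
The \emph{weight} $v(\sigma)=v_d(\sigma)$ is the multiplicity of $\ph$ in $\W_\sigma(q)$, that is, the number of degrees of $\W_\sigma$ divisible by $d$.
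For a subcomplex $L\subseteq K$, let $C(L)\subseteq C^0(L;\cO)$ be the span of the elements $\ph^{v(\sigma)}\sigma$ with $\sigma\in L$.
Then $C=C(K)$ is the localization of \eqref{eq:boundary}.

\subsection{Weights and Jordan blocks}
As in \cite{SV}, filter $K$ by the subcomplexes $K_s=\{\sigma\mid v(\sigma)\leq s\}$.
The complex $C$ is obtained by substituting $\theta=\ph$ in
\[ \cD=\bigoplus_{s\geq0}\theta^s\,C^0(K_s;\Q), \]
which is a complex of free $\Q[\theta]$-modules graded by weight.
Set $\gr C=\cD/\theta\cD$. It has the simplices as a basis, and its boundary only retains the faces of the same weight.
The \emph{excess} of a homogeneous element is its degree minus its weight.
Let $\mu_m$ be the number of cyclic torsion summands of $H_m(C)$.
The next lemma is the usual structure theory of persistent homology \cite{ZC}.

\begin{lemma}\label{lem:bars}
\begin{enumerate}[(a)]
\item If $\cO/(\ph^k)$, with $k\geq1$, is a summand of $H_m(C)$, then for some $s$ the homology of $\gr C$ is non-zero in degree $m$ and weight $s$, and in degree $m+1$ and weight $s+k$. In particular, if $H_*(\gr C)$ is concentrated in a single excess, then the torsion is squarefree.
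\item $\dim H_m(\gr C)=\rk H_m(C)+\mu_m+\mu_{m-1}$.
\item The torsion of $H_m(C)$ is squarefree if and only if, for all $s$, every rational cycle of degree $m$ in $K_s$ which bounds in $K$ already bounds in $K_{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the graded Smith normal form, $\cD$ is a direct sum of complexes of two kinds. The first kind has one homogeneous generator and zero boundary. The second has two homogeneous generators $x,y$, with $\partial y=\theta^kx$ for some $k\geq0$.
When $k\geq1$, such a pair contributes $\cO/(\ph^k)$ to $H_*(C)$, and two classes to $H_*(\gr C)$ whose weights differ by $k$. This proves (a) and (b).
For (c), note that the weight $s$ part of $H_m(\cD)$ is $H_m(C^0(K_s;\Q))$, and that $\theta$ acts by the maps induced by the inclusions.
\end{proof}

\subsection{Squarefree complexes}
We work with bounded complexes of finitely generated free $\cO$-modules, up to homotopy equivalence.
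Write $M[m]$ for such a complex whose only homology is $M$, in degree $m$.
Since $\cO$ is a PID, every complex is equivalent to $\bigoplus_m H_m[m]$. Moreover, every family of maps between the homology modules of two complexes is induced by a chain map.

Call a complex \emph{squarefree} if its homology has squarefree torsion.
This property passes to direct sums, direct summands, shifts and, by the K\"unneth formula, tensor products.
If $\ph$ annihilates the whole homology of a complex $T$, then multiplication by $\ph$ is null-homotopic on $T$, and hence on any tensor product having $T$ as a factor.

\section{Jordan blocks for arbitrary Artin groups}\label{sec:general}

The aim of this section is the following result.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item For every Artin group and all $d\geq2$, $m\geq0$, the $\ph_d$-primary component of $H_m(\XW;R)$ is annihilated by $\ph_d^{\kappa(d,m)}$.
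\item Let $(m_i,d_i,k_i)$ be finitely many triples with $d_i\geq2$ and $2\leq k_i\leq\kappa(d_i,m_i)$. There is an Artin group $\GW$ of FC type such that, for every $m$,
\[ H_m(\GW;R)\cong E_m\oplus\bigoplus_{i\,:\,m_i=m}R/(\ph_{d_i}^{k_i}), \]
where $E_m$ has squarefree torsion.
\item Fix $d\geq3$. Every finitely generated graded module $M_*$ with $\ph_d^{\kappa(d,m)}M_m=0$ for all $m\geq0$ is the $\ph_d$-primary component of $H_*(\GW;R)$ for some $\GW$ of FC type.
\end{enumerate}
\end{theorem}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\sigma\in K$ and let $\zeta$ be a primitive $d$-th root of unity.
By \cite[Theorem 3.4]{Spr}, $v_d(\sigma)$ is the largest dimension of the $\zeta$-eigenspace of an element of $\W_\sigma$ in the reflection representation.
This representation is real, so the eigenspaces of $\zeta$ and $\bar\zeta$ have the same dimension. Therefore $v_d(\sigma)\leq|\sigma|/2$ for $d\geq3$.

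Clearly $v_2(\sigma)\leq|\sigma|$. The Coxeter graph of $\W_\sigma$ is a forest, so $\sigma$ contains at least $|\sigma|/2$ pairwise commuting generators. This gives $v_2(\sigma)\geq|\sigma|/2$.

Suppose that $R/(\ph_d^k)$ is a summand in degree $m$. By Lemma \ref{lem:bars}(a), we have $k=v_d(\sigma)-v_d(\tau)$ for some simplices with $|\sigma|=m+1$ and $|\tau|=m$.
Hence $k\leq\lfloor(m+1)/2\rfloor$ if $d\geq3$, and $k\leq m+1-\lceil m/2\rceil$ if $d=2$.
\end{proof}

In particular the torsion is always squarefree in degrees $0$ and $1$. Since the homology in top degree is free, the torsion is squarefree whenever $K$ has dimension at most $1$.

\subsection{An inclusion which multiplies by $\ph_d$}
In the rest of this section we describe Artin groups by \emph{presentation graphs}. An edge carries the finite label $m(s,s')\geq2$, and a missing edge means $m(s,s')=\infty$.
In every clique of our graphs, the edges with label different from $2$ will be pairwise disjoint.
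Thus $K$ is the clique complex, which we identify with the graph, and the group is of FC type.
For $e\geq3$, the weight $v_e(\sigma)$ is the number of edges of $\sigma$ with label divisible by $e$. The weight $v_2(\sigma)$ is $|\sigma|$ minus the number of edges of $\sigma$ with odd label.
In a join $L*L'$ all new edges get label $2$, so that $C(L*L')=C(L)\otimes C(L')$.

For each $d\geq2$ we define a graph $\hat Z$ and a full subgraph $Z$, which is a cycle.
\begin{itemize}
\item For $d\geq3$, the cycle $Z$ has three edges with label $2$, and one edge with label $d'$ for each divisor $d'\geq3$ of $d$. Let $ab$ be the edge with label $d$. The graph $\hat Z$ is obtained by adding a vertex $y$, joined to $a$ and $b$ with label $2$.
\item For $d=2$, start from the cycle $Z'$ with consecutive vertices $a,c,b,c'$ and all labels equal to $3$. The graph $\hat Z$ is obtained by adding a vertex $y$, joined to $a$, $c$ and $b$ with label $2$. The cycle $Z$ has vertices $a,y,b,c'$.
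\end{itemize}
The edges labelled by proper divisors of $d$ serve to prevent higher torsion at the other cyclotomic polynomials.

\begin{lemma}\label{lem:block}
Localize at $\ph=\ph_e$, and let $f\colon C(Z)\to C(\hat Z)$ be the inclusion. Both complexes are squarefree, and the following holds up to homotopy.
\begin{enumerate}[(a)]
\item If $e=d$, then $f$ is the direct sum of $\ph\colon\cO[2]\to\cO[2]$ and of the identity of a complex $T$ whose homology is annihilated by $\ph$. For $d\geq3$ we have $T=0$.
\item If $e\neq d$, then $f$ is a split injection or a split surjection. For $d=2$ it is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $C(Z)$ is squarefree because $Z$ has dimension $1$. The same property for $C(\hat Z)$ will be visible in each case. We write $[Z]$ for the fundamental cycle of $Z$, and similarly for other cycles.

\textbf{Part 1: $d\geq3$.}
Let $L$ be the edge $ab$ with its faces, and $\iota\colon C(L)\to C(Z)$ the inclusion.
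Then $C(\hat Z)$ is the mapping cone of $\ph^{v(y)}\iota$, and $f$ is the canonical map into the cone.

If $e=2$, then $v(y)=1$. The homology of $C(L)$ is torsion and squarefree, so $\ph\iota$ is null-homotopic. Thus $f$ is a split injection, and its complement is a shift of $C(L)$.

If $e\geq3$ does not divide $d$, then $C(L)$ is acyclic and $f$ is an equivalence.

Suppose that $e\geq3$ is a proper divisor of $d$. Then $C(L)\simeq\cO/(\ph)[1]$, with generator $a-b$.
The module $H_1(C(Z))$ is the reduced $0$-th homology of $Z_0$ with coefficients in the field $\cO/(\ph)$.
The subgraph $Z_0$ misses the edge $ab$ and at least one other edge, so $a$ and $b$ lie in different components of it.
Therefore $H_1(\iota)$ is an injective map of vector spaces, and has a left inverse. Lifting this inverse to a chain map, we see that $\iota$ is a split injection. Since $v(y)=0$, the map $f$ is a split surjection.

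Finally let $e=d$. The only simplices of positive weight are $ab$ and $aby$, both of weight $1$.
So $C(Z)\simeq\cO[2]$, with generator $\ph[Z]$.
Let $Z''$ be the cycle obtained from $Z$ by replacing the edge $ab$ with the path $a,y,b$.
The quotient $C(\hat Z)/C(Z'')$ is acyclic, so $C(\hat Z)\simeq\cO[2]$, with generator $[Z'']$.
As $\ph[Z]-\ph[Z'']=\pm\partial(\ph\cdot aby)$, the map $f$ is multiplication by $\ph$.

\textbf{Part 2: $d=2$.}
The simplices of $\hat Z$ outside $Z$ form three pairs $(\sigma,\sigma\cup\{y\})$, with $\sigma=c,ac,bc$.
For $e\geq3$ the two members of each pair have the same weight. So $C(\hat Z)/C(Z)$ is acyclic, and $f$ is an equivalence.

Let $e=2$. The vertices and the edges of $Z'$ have weight $1$, and so does $y$. The other non-empty simplices have weight $2$.
For both $Z$ and $\hat Z$ we get $H_0=\cO/(\ph)$, generated by $\varnothing$, and $H_1=\cO/(\ph)$, generated by $\ph(y-a)$.
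The module $H_2(C(Z))$ is free on $\ph^2[Z]$.
In $C(\hat Z)$ the triangles $acy$ and $bcy$ cancel against the edges $ay$ and $by$. Hence $H_3=0$, and $H_2$ is free on $\ph[Z']$.
The difference $\ph^2[Z]-\ph^2[Z']$ bounds $\ph^2$ times a signed sum of the two triangles. So $f$ is an isomorphism on $H_0$ and $H_1$, and multiplication by $\ph$ on $H_2$.

Write $C(Z)\simeq\cO[2]\oplus T$ with $T=\cO/(\ph)[0]\oplus\cO/(\ph)[1]$.
The cycle $\ph[Z']$ and the map $f|_T$ together define an equivalence $\cO[2]\oplus T\to C(\hat Z)$. Under it, $f$ has the required form.
\end{proof}

\subsection{Realization}
We first construct one Jordan block, in the lowest degree that the bound allows.

\begin{proposition}\label{prop:single}
Let $d\geq3$ and $k\geq1$, or $d=2$ and $k\geq2$. There is a presentation graph $K$, of the kind described above, such that $C(K)$ is squarefree at every $\ph_e$ with $e\neq d$, while at $\ph=\ph_d$
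\[
C(K)\simeq\begin{cases}\cO/(\ph^k)[2k-1]&\text{if }d\geq3,\\ \cO/(\ph^k)[2k-2]\oplus(\text{a squarefree complex})&\text{if }d=2.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\Pi$ and $\hat\Pi$ be the joins of $k-1$ copies of $Z$ and of $\hat Z$, respectively. The inclusion $F\colon C(\Pi)\to C(\hat\Pi)$ is $f^{\otimes(k-1)}$.

\textbf{Part 1: $d=2$.}
Add to $\hat\Pi$ a vertex $u$, joined with label $2$ to the vertices of $\Pi$. Since $\Pi$ is a full subgraph, we obtain $K=\hat\Pi\cup(u*\Pi)$, and $C(K)$ is the mapping cone of $(1+q)F$.
For $e\geq3$ this map is an equivalence, so $C(K)$ is acyclic.

Let $e=2$. By Lemma \ref{lem:block}(a), $F$ is the direct sum of $\ph^{k-1}\colon\cO[2k-2]\to\cO[2k-2]$ and of an endomorphism of a complex $T'$. Here $T'$ is a sum of tensor products, each having $T$ as a factor.
Multiplication by $\ph=1+q$ is null-homotopic on $T'$. So the cone is the direct sum of $\cO/(\ph^k)[2k-2]$, of $T'$, and of a shift of $T'$.

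\textbf{Part 2: $d\geq3$.}
Let $P$ be the path $u_0,u_1,u_2$, where $u_0u_1$ has label $d$ and $u_1u_2$ has label $2$. Let $P'$ consist of the two endpoints.
Delete from $\hat\Pi*P$ the edges between $u_1$ and the copies of $y$. The resulting clique complex is
\[ K=(\Pi*P)\cup(\hat\Pi*P'), \]
and the two pieces intersect in $\Pi*P'$.
Let $g\colon C(P')\to C(P)$ be the inclusion. Then $C(K)$ is equivalent to the mapping cone of
\begin{equation}\label{eq:MV}
(1\otimes g,\,-F\otimes1)\colon\ C(\Pi)\otimes C(P')\longrightarrow \big(C(\Pi)\otimes C(P)\big)\oplus\big(C(\hat\Pi)\otimes C(P')\big).
\end{equation}

Let $e=d$. Then $C(P')\simeq\cO[1]$ and $C(P)\simeq\cO/(\ph)[1]$, both generated by $u_0-u_2$.
By Lemma \ref{lem:block}(a), both sides of \eqref{eq:MV} have homology only in degree $2k-1$, where the map is
\[ \cO\longrightarrow\cO/(\ph)\oplus\cO,\qquad 1\mapsto(1,-\ph^{k-1}). \]
It is injective, with cokernel $\cO/(\ph^k)$.

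Let $e\neq d$. By Lemma \ref{lem:block}(b), $F$ is a split injection or a split surjection between squarefree complexes.
In the first case write $C(\hat\Pi)\simeq C(\Pi)\oplus J$. Then \eqref{eq:MV} gives
\[ C(K)\simeq \big(C(\Pi)\otimes C(P)\big)\oplus\big(J\otimes C(P')\big). \]
In the second case write $C(\Pi)\simeq C(\hat\Pi)\oplus J$. Then
\[ C(K)\simeq \big(C(\hat\Pi)\otimes C(P)\big)\oplus\big(J\otimes C(P)/C(P')\big). \]
The complexes $J$, $C(P)$ and $C(P')$ are squarefree. So is $C(P)/C(P')$, because its only non-zero boundary map is the row $(\pm[d]_q,\pm(1+q))$, up to units.
Hence $C(K)$ is squarefree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
The inequality $k\leq\kappa(d,m)$ says that $m$ is at least the degree reached in Proposition \ref{prop:single}.
Joining a graph with two non-adjacent vertices tensors its complex with $\cO[1]\oplus\cO/(1+q)[0]$.
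This raises the degree of the homology by one, and otherwise only creates summands annihilated by $1+q$.
So each single triple can be realized.

For a disjoint union of presentation graphs there is an exact sequence
\[ 0\to\cO[0]\to C(K)\oplus C(K')\to C(K\sqcup K')\to0. \]
It shows that in every positive degree the torsion for $K\sqcup K'$ is the direct sum of the torsions for $K$ and $K'$. In degree $0$ the homology is always $\cO/(1+q)$.
Taking disjoint unions, we obtain (b).
For (c) we argue in the same way with a fixed $d\geq3$, allowing also $k=1$. In this case Proposition \ref{prop:single} and the two operations create no other $\ph_d$-torsion.
\end{proof}

\subsection{Formality}
It is well known that a Jordan block of size at least $2$ for the eigenvalue $1$ obstructs formality in the sense of Sullivan; see for instance \cite{Suc}. We include the short argument.

\begin{corollary}\label{cor:formal}
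If $H_*(\XW;R)$ has a summand $R/(\ph_2^k)$ with $k\geq2$, then $\XW$ is not formal. In particular there are Artin groups of FC type whose classifying space is not formal.
\end{corollary}

\begin{proof}
Replace $\XW$ with a homotopy equivalent manifold, and let $\omega$ be a closed $1$-form with period $1$ on each standard generator.
Fix $N>k$. The de Rham complex over $\R[\epsilon]/(\epsilon^N)$, with differential $\mathrm d+\epsilon\omega$, computes the cohomology of the local system given by $-q=\exp(\pm\epsilon)$.
This cohomology has a summand $\R[\epsilon]/(\epsilon^k)$.

The twisted cohomology is unchanged under quasi-isomorphisms of commutative differential graded algebras, and under adding an exact form to $\omega$.
If $\XW$ were formal, it would therefore be computed by $H^*(\XW;\R)\otimes\R[\epsilon]/(\epsilon^N)$ with differential $\epsilon[\omega]$.
The cohomology of this complex is a direct sum of free modules and of modules annihilated by $\epsilon$, which is a contradiction.
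\end{proof}

\section{Simplex groups}\label{sec:simplex}

From now on we use Coxeter graphs again. To avoid confusion with homology, we write $\sH_3$ and $\sH_4$ for the two exceptional non-crystallographic types.

\begin{theorem}\label{thm:simplex}
Suppose that all proper standard parabolic subgroups of $\W$ are finite. Then $H_m(\XW;R)$ has a summand $R/(\ph_d^k)$ with $k\geq2$ exactly in the following cases, and there $k=2$.
\[
\begin{array}{c|c|c}
\text{Coxeter graph}&m&d\\ \hline
(5,3,3,3)\text{ or }(5,3,5,3)&2&2\\
{[5,3,3^{1,1}]}&3&2\\
{[5,3,3,5]}&3&6\text{ or }10
\end{array}
\]
\end{theorem}

\begin{proof}
The group $\W$ is finite, affine, or a compact hyperbolic simplex group. In the first two cases the torsion is squarefree by \cite[Corollary 3.2]{Pao}.
In the third case $K$ is the boundary of a simplex and $3\leq|S|\leq5$. We use Lann\'er's list of these groups \cite[Section 6.9]{Hum}.
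The homology in the top degree $|S|-1$ is free. By Theorem \ref{thm:main}(a), it remains to examine degree $2$ for $d=2$, and degree $3$ when $|S|=5$. In these degrees $k\leq2$.

\textbf{Part 1: degree $2$.}
Let $d=2$ and $|S|\geq4$. Edges of $K$ have weight at least $1$, and triangles have weight at most $3$. So only $s=1$ matters in Lemma \ref{lem:bars}(c).
A non-zero cycle of degree $2$ in $K_1$ is made of edges with odd labels.
The only graphs in the list that contain such a cycle are $(5,3,3,3)$ and $(5,3,5,3)$.
In both cases the cycle bounds in the sphere $K$.
It does not bound in $K_2$, because every triangle containing an edge with label $5$ has type $\sH_3$ and weight $3$.

\textbf{Part 2: a criterion in degree $3$.}
Let $|S|=5$, and orient the five facets of $K$ coherently. Every triangle lies in two facets.
A cycle of degree $3$ is the boundary of a function on the facets, which is unique up to adding a constant.
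The cycle lies in $K_s$ if and only if the function takes equal values on the two sides of every triangle of weight greater than $s$.
It bounds in $K_{s+1}$ if and only if the function is constant on the facets of weight greater than $s+1$.

By the bounds on the weights, only $s=0$ matters for $d\geq3$, and only $s=2$ for $d=2$. For this value of $s$, call a facet \emph{heavy} if it has weight $s+2$, and a triangle \emph{open} if it has weight $s+1$.
By Lemma \ref{lem:bars}(c), the torsion in degree $3$ is squarefree if and only if any two heavy facets are connected by a sequence of facets which crosses only open triangles.

\textbf{Part 3: the five graphs of rank $5$.}
The degrees of $\sH_3$, $\sH_4$ and $F_4$ are $(2,6,10)$, $(2,12,20,30)$ and $(2,6,8,12)$. Among the facets that occur, the heavy ones are:
\begin{itemize}
\item for $d=2$, those of type $\sH_4$, $F_4$, $B_4$, $D_4$, $\sH_3\times A_1$ and $B_3\times A_1$;
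\item for $d\geq3$, those of type $\sH_4$ ($d=3,4,5,6,10$), $F_4$ ($d=3,4,6$), $B_4$ and $D_4$ ($d=4$), and $I_2(5)\times I_2(5)$ ($d=5$).
\end{itemize}
In the four trees, number the vertices from $1$ to $5$, starting at the leaf of an edge with label $5$. We omit the values of $d$ for which at most one facet is heavy.

In $(4,3,3,3,3)$, for $d=2,4$, the facet $F_4$ is connected to both facets $B_4$ through open triangles of type $B_3$.

In $[5,3,3,3]$, for $d=2$, the heavy facets $1234$ and $1235$ share the open triangle $123$.

In $[5,3,3,4]$ and $[5,3,3,5]$, for $d=2$, the heavy facets $1234$, $1235$, $1345$, $2345$ are connected through $123$, $135$, $345$.
For $d=4$ in both graphs, and for $d=3$ in the second, the heavy facets $1234$ and $2345$ share the open triangle $234$.
In $[5,3,3,5]$ with $d=5$, they are connected to the third heavy facet $1245$ through $124$ and $245$.
In $[5,3,3,5]$ with $d=6$ or $10$, the only open triangles are $123$ and $345$. So the heavy facets $1234$ and $2345$ are not connected.

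In $[5,3,3^{1,1}]$, the facets $1234$ and $1235$ have type $\sH_4$, and $2345$ has type $D_4$.
For $d=3,5,6,10$ the first two share the open triangle $123$. For $d=4$ they are connected to $2345$ through $234$ and $235$.
For $d=2$ all three are heavy, but $123$ is the only open triangle in $1234$ or in $1235$. So these two facets are not connected to $2345$.
\end{proof}

Four is the least number of generators for which higher torsion occurs. Indeed, if $|S|\leq3$, then either $\W$ is finite or $K$ has dimension at most $1$.

\section{Finite and affine types with several parameters}\label{sec:parameters}

A homomorphism from $\GW$ to the units of $\C[z^{\pm1}]$ sends each standard generator $g_s$ to some $-q_s$. Here $q_s=u_sz^{c_s}$, with $u_s\in\C^*$ and $c_s\in\Z$, depends only on the conjugacy class of $s$. We call the $q_s$ the \emph{parameters}.
By \cite{DS} (see also \cite{CMS08}), formula \eqref{eq:boundary} remains valid with the Poincar\'e polynomials in several variables. The quotients $\W_\sigma/\W_\tau$ are computed as polynomials before substituting the parameters.
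The parameters are called \emph{non-resonant} if no $\W_\sigma$ becomes the zero polynomial.

\begin{theorem}\label{thm:characters}
Let $\GW$ be a product of irreducible Artin groups of finite or affine type. For every choice of parameters, resonant or not, $H_*(\GW;\C[z^{\pm1}])$ has squarefree torsion.
\end{theorem}

The proof occupies the rest of the section. The irreducible finite types with two parameters have the following Poincar\'e polynomials \cite{Mac}, where $[l]_q!=[1]_q\cdots[l]_q$:
\begin{align*}
\W_{B_l}&=[l]_q!\,\prod_{i=0}^{l-1}(1+tq^i),\qquad\qquad \W_{I_2(2l)}=(1+q)(1+t)[l]_{qt},\\
\W_{F_4}&=[3]_q!\,[3]_t!\,(1+qt)(1+q^2t)(1+qt^2)(1+q^2t^2)(1+q^3t^3).
\end{align*}
In type $B_l$, the parameter $t$ belongs to the leaf of the edge with label $4$.

Fix $z_0\in\C^*$. In this section $\ph=z-z_0$, the ring $\cO$ is the localization of $\C[z^{\pm1}]$ at $(\ph)$, and a bar denotes evaluation at $z_0$.
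Every irreducible factor of $\W_\sigma$ is a monomial minus a root of unity. After substitution it becomes zero, a unit of $\cO$, or $\ph$ times a unit.
Define $v(\sigma)$ as the number of factors which do not become units, and rescale the generators $e_\sigma$ by the units just found.
The coefficient of $e_\tau$ in $\partial e_\sigma$ is then $[\sigma:\tau]\,\ph^{v(\sigma)-v(\tau)}$, unless a factor of $\W_\sigma/\W_\tau$ becomes zero. In that case the coefficient is $0$ and $v(\sigma)>v(\tau)$.

So the localized complex $C$ again comes from a graded complex, now over $\C[\theta]$, and parts (a) and (b) of Lemma \ref{lem:bars} hold.
The complex $\gr C$ depends only on $v$. For non-resonant parameters the same is true of $C$, and $\rk H_m(C)=\dim H_m(C^0(K;\C))$.

\subsection{Cases $\tilde C_n$ and $B_n$}
Number the vertices of $\tilde C_n$ from $0$ to $n$. Let $t_0$ and $t_1$ be the parameters of $0$ and $n$, and $q$ that of the other vertices.
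Let $d\in\{1,2,\dots,\infty\}$ be the multiplicative order of $\bar q$.
For $j=0,1$, let $a_j$ be the least positive integer with $\bar t_j\,\bar q^{\,a_j-1}=-1$, if there is one.
Write $n=Nd+\rho$ with $0\leq\rho<d$; for $d=\infty$ this means $N=0$ and $\rho=n$.

\begin{theorem}[Homology in case $\tilde C_n$]\label{thm:tC}
In type $\tilde C_n$ the complex $C$ is squarefree for all parameters. If $a_0$ or $a_1$ does not exist, its homology is free.
Otherwise, for non-resonant parameters, the multiplicity $\mu_m$ of $\cO/(\ph)$ in degree $m\leq n-1$ is as follows.
\begin{enumerate}[(i)]
\item If $a_0+a_1-d\leq\rho<\min(a_0,a_1)$, then $\mu_m=\max(0,\,m+2N-n+1)$.
\item If $\max(a_0,a_1)\leq\rho<a_0+a_1$, then $\mu_m=\max(0,\,m+2N-n+2)$.
\item In all other cases $\mu_{n-1}=N$, and $\mu_m=0$ for $m<n-1$.
\end{enumerate}
\end{theorem}

For $t_0=t_1=q=z$ and $d$ even we have $a_0=a_1=d/2$. Then only (i) and (ii) occur, and they give the formula of \cite{PS18}.
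The proof reads the complex as a bar construction. This idea goes back to Markaryan \cite{Mar} for braid groups. It was developed in \cite{ETW}, in \cite{Hoa} for type $B_n$, and in \cite{Wei} for the classical types with trivial coefficients.

\begin{proof}
\textbf{Part 1: weights.}
The complement of a simplex $\sigma$ is a non-empty set $\{i_0<\dots<i_r\}$, and $|\sigma|=n-r$. Encode $\sigma$ by
\[ (n_0,n_1,\dots,n_{r+1})=(i_0,\ i_1-i_0,\ \dots,\ i_r-i_{r-1},\ n-i_r). \]
Then $\W_\sigma$ has type $B_{n_0}\times A_{n_1-1}\times\dots\times A_{n_r-1}\times B_{n_{r+1}}$. For $2\leq d<\infty$ we obtain
\[ v(\sigma)=\beta_0(n_0)+\alpha(n_1)+\dots+\alpha(n_r)+\beta_1(n_{r+1}), \]
where
\[ \alpha(p)=\left\lfloor\frac pd\right\rfloor,\qquad \beta_j(p)=\left\lfloor\frac pd\right\rfloor+\left\lfloor\frac{p-a_j}d\right\rfloor+1, \]
with the convention that $\beta_j=\alpha$ if $a_j$ does not exist.
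For $d=1$ the same formula gives $v(\sigma)+n$, and a constant shift of the weights is harmless.
For $d=\infty$ it holds if we replace $d$ by any sufficiently large integer. So we may assume that $d$ is finite, and that $1\leq a_j\leq d$ whenever $a_j$ exists.

\textbf{Part 2: the bar complex.}
Let $\Lambda=\C[x]/(x^d)$ and $\cA=\Lambda[y]$. Give $x$ \emph{length} $1$ and weight $0$, and give $y$ length $d$ and weight $1$.
Then $\cA$ has one monomial $x_p$ of each length $p\geq0$, and its weight is $\alpha(p)$.
Let $M_j$ be the $\cA$-module with one basis element $b_p$ of length $p$ and weight $\beta_j(p)$ for each $p\geq0$. The action is $x_{p'}b_p=b_{p+p'}$ if the weights on the two sides agree, and $x_{p'}b_p=0$ otherwise.

Adding a vertex to $\sigma$ merges two consecutive entries of $(n_0,\dots,n_{r+1})$.
Hence, up to the signs of the basis elements, the dual of $\gr C$ is the length $n$ part of the normalized bar complex of $(M_0,\cA,M_1)$.
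So $H_{n-r}(\gr C)$ is dual to the length $n$ part of $\Tor_r^{\cA}(M_0,M_1)$, with the same weights.

If some $a_j$ does not exist, then $M_j=\cA$ and $H_*(\gr C)$ is one-dimensional. By Lemma \ref{lem:bars}(a) there is no torsion.
Assume that both exist. Since $\beta_j(p+d)=\beta_j(p)+2$, the element $y$ acts by zero on $M_0$ and $M_1$.
Let $T_r(n)$ be the length $n$ part of $\Tor^\Lambda_r(M_0,M_1)$. By the K\"unneth formula, $H_{n-r}(\gr C)$ is dual to
\begin{equation}\label{eq:tor}
T_r(n)\oplus T_{r-1}(n-d),
\end{equation}
where the weights of the second summand are raised by $1$.

\textbf{Part 3: computation of $T_r(n)$.}
Set $p_{2i}=id$ and $p_{2i+1}=id+a_0$.
As a $\Lambda$-module, $M_0$ is the direct sum of its parts $M^{(i)}$ of weight $i$. The part $M^{(i)}$ is spanned by the $b_p$ with $p_i\leq p<p_{i+1}$.
Since $p_{l+2}-p_l=d$, it has a free resolution with one generator $\xi_l$ for each $l\geq i$, of homological degree $l-i$, length $p_l$ and weight $i$, and with
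\[ \partial\xi_{l+1}=x^{\,p_{l+1}-p_l}\,\xi_l. \]
Tensor this resolution with $M_1$ and take the length $n$ part.
Put $\gamma(l)=\beta_1(n-p_l)$, extending $\beta_1$ to negative integers by the same formula. Note that $\gamma(l)\geq0$ if and only if $p_l\leq n$.
We get one basis element for each $l\geq i$ with $\gamma(l)\geq0$, and its weight is $i+\gamma(l)$.
The boundary sends the $(l+1)$-th element to the $l$-th one if $\gamma(l+1)=\gamma(l)$, and to zero otherwise.

The sequence $\gamma$ is non-increasing and satisfies $\gamma(l+2)=\gamma(l)-2$. Let $k=\gamma(0)$, which is $2N$ if $\rho<a_1$ and $2N+1$ otherwise. There are two possibilities.
\begin{enumerate}[(A)]
\item The sequence drops by $1$ at each step. Then all boundaries vanish. Summing over $i$, we find that $T_r(n)$ has dimension $\max(0,k+1-r)$ and weight $k-r$.
\item The sequence drops alternately by $0$ and by $2$. Let $l_0\in\{0,1\}$ be such that $\gamma(l_0+1)=\gamma(l_0)-2$; then $\gamma(l_0)=k$. All basis elements cancel in pairs, except those with $l=i\equiv l_0\pmod 2$. So $T_r(n)=0$ for $r>0$, and $T_0(n)$ has dimension $N+1$ and weight $k+l_0$.
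\end{enumerate}
Replacing $n$ by $n-d$ lowers $\gamma$ by $2$ and preserves the alternative.
It follows that all of \eqref{eq:tor} has weight $k-r$ in case (A), and weight $k+l_0-r$ in case (B).
So $H_*(\gr C)$ is concentrated in a single excess, and $C$ is squarefree.

\textbf{Part 4: multiplicities.}
For non-resonant parameters the free part of the homology has rank $1$ and lies in degree $n$, where there is no torsion.
Write $w_+=\max(0,w)$. In case (A), the dimension of \eqref{eq:tor} is $k+1$ for $r=0$, and $(k+1-r)_++(k-r)_+$ for $r\geq1$.
By Lemma \ref{lem:bars}(b) and induction on $r$, we get $\mu_{n-1-r}=(k-r)_+$.
In case (B), the dimensions are $N+1$ for $r=0$, then $N$ for $r=1$, and $0$ for $r\geq2$. This gives (iii).

It remains to tell the two cases apart. The first drop $\beta_1(n)-\beta_1(n-a_0)$ is a sum of two terms, each equal to $0$ or $1$.
The first term is $1$ when $\rho<a_0$. The second is $1$ when $a_1\leq\rho<a_0+a_1$ or $\rho<a_0+a_1-d$.
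Exactly one of them is $1$ precisely under the conditions of (i), where $k=2N$, and of (ii), where $k=2N+1$.
\end{proof}

The same resolution handles type $B_n$, with parameters $t_0$ and $q$. For this type see also \cite{CMS08,Hoa}.

\begin{lemma}\label{lem:B}
In type $B_n$ the complex $C$ is squarefree for all parameters. Suppose that they are non-resonant and that $d$ is finite. Then all $\mu_m$ vanish, with the following exceptions.
\begin{enumerate}[(i)]
\item If $a_0<d$ and $n=p_k$, then $\mu_m=1$ for $n-k\leq m\leq n-1$.
\item If $a_0=d$ and $d$ divides $n$, then $\mu_{n-1}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep only the simplices with $n_{r+1}=0$, which amounts to replacing $M_1$ with the trivial module $\C$. If $a_0$ does not exist, then $\gr C$ is acyclic.
If $a_0<d$, then $T_r(n)$ is zero unless $n=p_k$ and $0\leq r\leq k$. In that case it has dimension $1$ and weight $k-r$.
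If $a_0=d$, then $M_0$ is free over $\Lambda$. So $T_r(n)$ is zero unless $r=0$ and $n=Nd$, when it has dimension $1$ and weight $2N$.
In each case \eqref{eq:tor} has a single excess. The multiplicities follow from Lemma \ref{lem:bars}(b), since for non-resonant parameters the homology has no free part.
\end{proof}

\subsection{Cases $\tilde B_n$ and $\tilde D_n$}
We split the complex under the symmetry of a fork, as was done for $D_n$ and $\tilde B_n$ in \cite{DPSS,CMS10}.
Let $\Gamma$ be of type $D_n$, $\tilde B_n$ or $\tilde D_n$, and let $s',s''$ be the two leaves of a fork.
Let $\Gamma_+$ be obtained by deleting $s''$. Let $\Gamma_-$ be obtained from $\Gamma_+$ by attaching a new leaf $s_0$ to $s'$, with label $4$ and parameter $1$.

\begin{lemma}\label{lem:fold}
The complex \eqref{eq:boundary} of $\Gamma$ is homotopy equivalent to the direct sum of those of $\Gamma_+$ and $\Gamma_-$, for all parameters.
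\end{lemma}

\begin{proof}
It is enough to treat the parameters as indeterminates, because homotopy equivalences are preserved by substitution.
We can then identify $e_\sigma$ with $\W_\sigma\cdot\sigma$.
Consider the involution which exchanges $s'$ and $s''$, and let $\tau$ range over the simplices containing neither of them.

The invariant subcomplex is spanned by multiples of $\tau$ and of $(s'+s'')*\tau$. It is isomorphic to the complex of $\Gamma_+$.
The anti-invariant subcomplex is spanned by multiples of $(s''-s')*\tau$ and of $s'*s''*\tau$. Send these to $s'*\tau$ and $s_0*s'*\tau$, respectively.
Since $\W_{B_l}(q,1)=2\,\W_{D_l}(q)$ for $l\geq2$, we obtain an isomorphism with the complex of $\Gamma_-$ modulo the simplices which do not contain $s'$.
Those simplices span a contractible subcomplex, because adding $s_0$ to one of them multiplies its Poincar\'e polynomial by the unit $2$.
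\end{proof}

Indicating the parameters after the type, we obtain
\begin{align}
C(\tilde B_n;q,t)&\simeq C(\tilde C_n;1,q,t)\oplus C(B_n;q,t),\label{eq:tB}\\
C(\tilde D_n;q)&\simeq C(\tilde C_n;1,q,1)\oplus C(B_n;q,1)^{\oplus2}\oplus C(A_{n-1};q).\label{eq:tD}
\end{align}
For the second formula we apply the lemma to $\tilde D_n$, and then to the resulting graphs $D_n$ and $\tilde B_n$.
In the next statement, $\langle\,\cdot\,\rangle$ is $1$ if the enclosed condition holds and $0$ otherwise.

\begin{theorem}[Homology in case $\tilde D_n$]\label{thm:tD}
Let $\GW$ be of type $\tilde D_n$, let $d\geq2$, and write $n=Nd+\rho$ with $0\leq\rho<d$. For $m\leq n-1$, the $\ph_d$-primary component of $H_m(\GW;R)$ is a direct sum of
\[ \nu_m+\big\langle \rho\leq1\text{ and }m=N(d-2)\big\rangle \]
copies of $R/(\ph_d)$. Here $\nu_m=0$ if $d$ is odd. If $d$ is even, then with $r=n-1-m$
\[
\nu_m=\begin{cases}
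(N+2)\,\langle r=0\rangle&\text{if }\rho=0\text{ and }d=2,\\
N\langle r=0\rangle+2\,\langle r<2N\rangle&\text{if }\rho=0\text{ and }d>2,\\
N\langle r=0\rangle&\text{if }\rho=1,\\
(2N-r)_+&\text{if }2\leq\rho\leq d/2,\\
(2N+1-r)_++2\,\langle r\leq2N\rangle&\text{if }\rho=d/2+1,\\
(2N+1-r)_+&\text{if }\rho>d/2+1.
\end{cases}
\]
\end{theorem}

\begin{proof}
Use \eqref{eq:tD} with $q=z$, at a primitive $d$-th root of unity.
The summand $A_{n-1}$ contributes one copy of $R/(\ph_d)$, in degree $N(d-2)$, if $\rho\leq1$, and nothing otherwise \cite{Fre,DPS}.
In the other summands $a_0$ and $a_1$ do not exist for $d$ odd, and are equal to $d/2+1$ for $d$ even. Theorem \ref{thm:tC} and Lemma \ref{lem:B} then give $\nu_m$.
\end{proof}

\subsection{The remaining cases}
For the exceptional affine types we use the following contraction.

\begin{lemma}\label{lem:cone}
Let $K$ be the boundary of the simplex on $S$, and let $i\in S$. Suppose that $\lambda_\tau=\W_{\tau\cup\{i\}}/\W_\tau$ divides $\ph$ in $\cO$ whenever $i\notin\tau$ and $\tau\cup\{i\}\in K$. Then $C$ is squarefree.
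\end{lemma}

\begin{proof}
Order $S$ so that $i$ comes first. Set $h(e_\tau)=(\ph/\lambda_\tau)\,e_{\tau\cup\{i\}}$ for $\tau$ as in the statement, and $h=0$ on the other generators.
For a face $\tau'$ of $\tau$ we have
\[ \lambda_{\tau'}\,\frac{\W_{\tau\cup\{i\}}}{\W_{\tau'\cup\{i\}}}=\lambda_\tau\,\frac{\W_\tau}{\W_{\tau'}}. \]
Together with \eqref{eq:boundary}, this gives $\partial h+h\partial=\ph$ in degrees at most $|S|-2$. So $\ph$ annihilates the homology in these degrees. In the top degree the homology is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characters}]
By the K\"unneth formula we may assume that $\W$ is irreducible. We may also assume that some parameter is non-constant, since otherwise the homology is free.
If there is only one parameter $q=uz^c$, the claim follows by flat base change from \cite[Corollary 3.2]{Pao}, because $\ph_d(uz^c)$ has simple roots.
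Types $\tilde C_n$, $B_n$ and $\tilde B_n$ are covered by Theorem \ref{thm:tC}, Lemma \ref{lem:B} and \eqref{eq:tB}.
In type $\tilde A_1$ the only torsion is $\cO/(1+q,1+t)$, in degree $0$.
Four cases are left.

\textbf{Case 1: $I_2(2l)$ and $F_4$.}
A central element of $\GW$ acts on the coefficients by a positive power of $qt$, and it acts trivially on homology. If $qt$ is non-constant, the homology is therefore annihilated by a polynomial with simple roots.
Assume that $qt$ is constant, so that both $q$ and $t$ are non-constant.
In type $I_2(2l)$, each boundary map is a row or a column whose entries are constant multiples of $1+q$ and $1+t$. So the torsion is squarefree.

Consider $F_4$, with vertices $1,2$ of parameter $q$ and $3,4$ of parameter $t$.
If $qt\neq-1$, then $\W_\sigma\neq0$ for all $\sigma\neq S$.
Compare $C$ with the complex for the parameters $\bar qz/z_0$ and $\bar tz/z_0$, which has the same weights and is squarefree by the previous paragraph.
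The two complexes are isomorphic unless $\W_S=0$. In that case they are isomorphic up to degree $3$, and $\partial e_S=0$ in $C$, so that $H_3(C)$ and $H_4(C)$ are free.

If $qt=-1$, then $C$ splits into three summands. The first is spanned by the simplices not containing $23$. Their weights are at most $1$, because $[3]_q!$ and $[3]_t!$ have simple roots and no common root.
The second is spanned by $23$, $123$ and $234$, with boundary coefficients $\pm(1-q^3)$ and $\pm(1-t^3)$. The third is spanned by $S$. All three are squarefree.

\textbf{Case 2: $\tilde G_2$.}
Let the graph be $[3,6]$, with vertices $0,1$ of parameter $q$ and $2$ of parameter $t$.
For $i=0$ the quotients $\lambda_\tau$ are $[2]_q$ and $[3]_q$. So Lemma \ref{lem:cone} applies, unless $q$ is a constant of order $2$ or $3$.
In that case it applies with $i=2$. Indeed the quotients are $1+t$ and $(1+t)[3]_{qt}$, and $[3]_{-q}\neq0$.

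\textbf{Case 3: $\tilde F_4$.}
Let the graph be $[3,3,4,3]$, with vertices $0,1,2$ of parameter $q$ and $3,4$ of parameter $t$.
For $i=0$ the quotients are $[2]_q$, $[3]_q$, $[4]_q$ and $[4]_q(1+q^3t)$. So Lemma \ref{lem:cone} applies, except in the following situations:
\begin{enumerate}[(1)]
\item $q$ is a constant of order $2$, $3$ or $4$;
\item $q^3t=-1$ identically;
\item $(\bar q,\bar t)=(-1,1)$, or $\bar q$ has order $4$ and $\bar t=-\bar q$.
\end{enumerate}
For $i=4$ the quotients are $[2]_t$ and divisors of
\[ Q=[3]_t\,(1+qt^2)(1+q^2t^2)(1+q^3t^3). \]
If $\bar q$ has order $4$ and $\bar t=-\bar q$, they are all units.
In situations (1) and (2) the monomials $t$, $qt$ and $qt^2$ are non-constant, so $[2]_t$ and each of the four factors of $Q$ have simple roots.
Two of these four factors vanish at $z_0$ only if $(\bar q,\bar t)$ is $(-1,1)$ or $(1,\pm\sqrt{-1})$, or if $\bar t$ has order $3$ and $\bar q$ has order $2$, $6$ or $12$.
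Comparing with (1) and (2), we see that Lemma \ref{lem:cone} applies with $i=0$ or $i=4$, unless $\bar q=-1$ and $\bar t^{\,3}=1$.
At these points we check that $H_*(\gr C)$ has a single excess.

Let $(\bar q,\bar t)=(-1,1)$. The simplices not containing $23$ span an acyclic subcomplex of $\gr C$, because adding the vertex $4$ does not change their weight.
The other simplices are $23$ and $123$, of weight $2$; then $023$ and $234$, of weight $3$; and $0123$, $0234$ and $1234$, of weight $4$.
The first two cancel each other, and the rest have excess $0$.

Let $\bar q=-1$ and let $\bar t$ have order $3$. Then
\[ v(\sigma)=v_2(\sigma\cap\{0,1,2\})+\big\langle\{3,4\}\subseteq\sigma\big\rangle+\big\langle\sigma=\{1,2,3,4\}\big\rangle. \]
The simplices not containing $4$ span an acyclic subcomplex of $\gr C$, because adding the vertex $3$ does not change their weight.
In the quotient all simplices have excess $1$, except for $014$, $124$, $0124$ and $0134$, which have excess $2$.
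Their boundaries are $\pm04\pm14$, $\pm14\pm24$, $\pm024$ and $\pm034\pm134$, which are linearly independent. So the homology has excess $1$.

In both cases $C$ is squarefree by Lemma \ref{lem:bars}(a).
\end{proof}

\section*{Concluding remarks}

Theorem \ref{thm:main} describes the summands of exponent at least $2$ for all $d$ simultaneously, and the whole $\ph_d$-primary component for one $d\geq3$ at a time. We have not classified the summands of exponent $1$ for all $d$ together.

The groups that attain the bound have some labels equal to $\infty$. Theorem \ref{thm:simplex} shows that such labels are not needed for higher torsion to appear, but we do not know the optimal bound without them, for instance in the simply laced case.

Finally, our proof of Theorem \ref{thm:characters} goes through the classification and relies on \cite{Pao} for the types with one parameter. It does not supply the geometric explanation of the affine case asked for there. By Theorem \ref{thm:simplex}, any such explanation has to use more than the finiteness of the proper parabolic subgroups.

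\end{document}
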